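\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\re}{\mathrm{Re}\,}

\title{Ill-posedness of the Cauchy Problem\\ for the Truncated Water Wave Models on $\T^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Craig--Sulem, or high-order spectral, model of order $M$ is obtained from the gravity water wave equations by discarding all terms of degree greater than $M$. Although the full equations are well-posed, Ambrose, Bona and Nicholls argued that the quadratic and cubic models are ill-posed in Sobolev spaces. Their conjecture has been supported by computations and by simplified equations.

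We prove it, for every order $M\ge2$, every dimension and every depth. There are arbitrarily small $C^\infty$ data which admit no solution in $H^s$, $s>M+d/2$, on any time interval, and for $M\le4$ this is the case for generic data. The proof extracts from the nonlocal nonlinearity a forward and a backward parabolic operator of first order, and makes use of their smoothing effect. We also show that any positive surface tension makes the models of all orders locally well-posed for surfaces of small slope.
\end{abstract}

\section{Introduction}

This paper is concerned with the following Cauchy problem on $\T^d=(\mathbf{R}/2\pi\mathbf{Z})^d$, $d\ge1$, for a pair $U=(\eta,\psi)$ of real-valued functions:
\begin{gather}
\begin{aligned}
\partial_t\eta&=\big[(1+|\nabla\eta|^2)B-\nabla\eta\cdot\nabla\psi\big]_M,\\
\partial_t\psi&=-g\eta+\tfrac12\big[(1+|\nabla\eta|^2)B^2-|\nabla\psi|^2\big]_M,
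\end{aligned}\label{ww}\\
U(0)=U_0=(\eta_0,\psi_0).\label{ic}
\end{gather}
Here $g>0$ is the gravity, $\eta$ is the surface elevation of an ideal fluid of depth $h\in(0,\infty]$, and $\psi$ is the velocity potential on the surface. The vertical velocity on the surface is expanded as $B=B_1+B_2+\cdots$, where $B_j$ is linear in $\psi$ and of degree $j-1$ in $\eta$ (see Section~\ref{sec:form}). The bracket $[\,\cdot\,]_M$, $M\ge2$, keeps the terms of total degree at most $M$ in $U$. For instance, with $D=-i\nabla$ and $G_0=|D|\tanh(h|D|)$ ($G_0=|D|$ if $h=\infty$), we have $B_1=G_0\psi$, and the model of order two is
\begin{equation}\label{ww2}
\begin{aligned}
\partial_t\eta&=G_0\psi-\nabla\cdot(\eta\nabla\psi)-G_0(\eta G_0\psi),\\
\partial_t\psi&=-g\eta+\tfrac12(G_0\psi)^2-\tfrac12|\nabla\psi|^2 .
\end{aligned}
\end{equation}
The systems \eqref{ww} were introduced by West et al.~\cite{West} and by Craig and Sulem~\cite{CS}; see \cite{Sch} for the equivalence of the two derivations. They involve only products and Fourier multipliers, and they are a standard tool in the simulation of ocean waves.

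Let us review what is known about the Cauchy problem. Without the brackets, \eqref{ww} is the full water wave system, which is locally well-posed in Sobolev spaces by the results of Wu~\cite{Wu1,Wu2} and Lannes~\cite{La}. Ambrose, Bona and Nicholls~\cite{ABN} noticed that the truncated equations contain a nonlinear term of backward parabolic type. They proved ill-posedness for a simplified model and, with the support of computations, contended that the quadratic and cubic models themselves are ill-posed. Duch\^ene and Melinand~\cite{DM} traced the instability of \eqref{ww2} to a first order operator of the wrong sign in the Rayleigh--Taylor coefficient. They also concluded that \eqref{ww2} is most likely ill-posed in spaces of finite regularity, and they analyzed a toy model with this property. In the positive direction, the quadratic model becomes well-posed if one adds viscosity \cite{ABN0}, inserts regularizing multipliers \cite{DM}, or adds sufficiently strong dispersion such as that of a bending force (Liu and Ambrose~\cite{LA}). We are not aware of a proof of ill-posedness of \eqref{ww} for any $M$. One difficulty is that there is no local existence theory in Sobolev spaces on which an instability argument could be based. Another is that the individual terms of \eqref{ww} are nonlocal and contain up to $M$ derivatives.

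We deduce non-existence from smoothing, as in the work of Kishimoto and Tsutsumi~\cite{KT} on the kinetic derivative NLS. They extract from a nonlocal nonlinearity a resonant part $-\mu|D|u$, whose coefficient depends on the solution. They freeze this coefficient, regard the result as a parabolic linear part, and absorb the error by its smoothing effect, with a smallness condition independent of the regularity index. This yields smoothness of solutions and hence non-existence backward in time. (Parabolic smoothing caused by resonances had been observed by Tsugawa~\cite{Ts}.)

For gravity waves the dispersion has order $1/2$ and produces no oscillation on the time scale $|\xi|^{-1}$. Therefore every interaction of a high frequency $\xi$ with low frequencies has to be treated as resonant. If we collect the first order terms of this kind in \eqref{ww2} and freeze the coefficients $B_1$ and $v=\nabla\psi$, we find
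\begin{gather*}
(\partial_t+v\cdot\nabla-B_1|D|)\psi=0,\qquad
(\partial_t+v\cdot\nabla+B_1|D|)(\psi-2B_1\eta)=0 .
\end{gather*}
Wherever $B_1\ne0$, one of these equations is forward parabolic and the other is backward parabolic. For general $M$, we put
\[
\lambda=\big((1+|\nabla\eta|^2)|\xi|^2-(\nabla\eta\cdot\xi)^2\big)^{1/2},\qquad V=\nabla\psi-B\nabla\eta,
\]
regard them as power series in $U$, and define
\begin{equation}\label{abc}
a=[\lambda]_{M-1},\quad b=[\lambda B]_{M-1},\quad c=[\lambda B^2]_{M-1},\quad v=[V]_{M-1}.
\end{equation}
We will see that the effective linear part of \eqref{ww} has the symbol
\begin{equation}\label{A}
A(x,\xi)=-i(v\cdot\xi)I+\begin{pmatrix}-b&a\\-c&b\end{pmatrix},
\end{equation}
with eigenvalues $-iv\cdot\xi\pm\sqrt{\sD}$, where
\[
\sD(x,\xi)=b^2-ac .
\]
Without truncation, $\sD$ would vanish identically. The truncation destroys this cancellation.

We call $x_0\in\T^d$ an \emph{elliptic point} of $U$ if $\sD(x_0,\xi)>0$ and $a(x_0,\xi)\ne0$ for all $\xi\in\mathbf{R}^d\setminus\{0\}$. For $M+d/2<\sigma\le\infty$, let $\sE^\sigma$ be the open set of all $U\in H^\sigma$ which have an elliptic point. Here $H^\infty=C^\infty(\T^d)$ carries its Fr\'echet topology. By a \emph{solution} on $[0,T]$ we mean a distributional solution which belongs to $L^\infty((0,T);H^s)$ for some $s>M+d/2$; in this class each term of \eqref{ww} is a continuous function. Our main result reads as follows.

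\begin{thm}\label{main}
Let $M\ge2$, $d\ge1$ and $h\in(0,\infty]$.
\begin{enumerate}
\item Smoothing effect: If $U$ is a solution on $[0,T]$ and $0<t_0<T$, then $U(t_0)$ is $C^\infty$ near each of its elliptic points.
\item Constraint on the data: Let $x_0$ be an elliptic point of $U_0$, and let $\eta_0$ be $C^\infty$ near $x_0$. If \eqref{ww}--\eqref{ic} has a solution on $[0,T]$ or on $[-T,0]$ for some $T>0$, then $\psi_0$ is also $C^\infty$ near $x_0$.
\item Generic non-existence: Let $M+d/2<\sigma\le\infty$. The data in $\sE^\sigma$ for which there is a solution on $[0,T]$ or on $[-T,0]$ for some $T>0$ form a meagre subset of $H^\sigma$.
\end{enumerate}
\end{thm}

In (iii) the regularity $s$ of the solution is unrelated to $\sigma$, so that a loss of derivatives does not restore solvability. The next proposition shows that elliptic points occur at every order and at arbitrarily small amplitude.

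\begin{prop}\label{prop:ell}
Let $M+d/2<\sigma\le\infty$.
\begin{enumerate}
\item If $M\in\{2,3,4\}$, then $\sE^\sigma$ is dense in $H^\sigma$.
\item For any $M\ge2$ and any non-constant $\eta\in C^\infty$, there is a trigonometric polynomial $\psi$ such that $(\eta,\varepsilon\psi)\in\sE^\infty$ for all $\varepsilon\ne0$.
\item Let $d=1$, $h=\infty$, and assume that $M$ is odd or $M\le4$. If $\gamma\neq0$ and $\varepsilon^{-1}U^\varepsilon\to(\cos x,\gamma\sin x)$ in $H^\sigma$ as $\varepsilon\to+0$, then $U^\varepsilon\in\sE^\sigma$ for small $\varepsilon$. In particular, this applies to small Stokes waves.
\end{enumerate}
\end{prop}

By Baire's theorem, these results settle the conjecture of \cite{ABN} and extend it to all orders.

\begin{cor}\label{cor}
For every $M\ge2$, each neighborhood of $0$ in $C^\infty$ contains data for which \eqref{ww}--\eqref{ic} has no solution on $[0,T]$ or on $[-T,0]$ for any $T>0$. If $M\le4$, such data form a residual subset of $H^\sigma$ for every $\sigma\in(M+d/2,\infty]$.
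\end{cor}

The passage from elliptic regularity to non-existence goes back to Hadamard. It was carried out for first order nonlinear differential systems by M\'etivier~\cite{Me1}, and for vortex sheets by Lebeau~\cite{Le} and Wu~\cite{Wu3}. As for vortex sheets, the instability is removed by surface tension. Let $S(p)$ be the Taylor polynomial of degree $M+1$ of $(1+|p|^2)^{1/2}$. Writing \eqref{ww} as $\partial_tU=X(U)$, the gravity--capillary model of order $M$ is
\begin{equation}\label{cap}
\partial_tU=X^\kappa(U):=X(U)+\kappa\big(0,\ \nabla\cdot S'(\nabla\eta)\big).
\end{equation}
We put $\cH^s=H^{s+\frac12}\times H^s$.

\begin{thm}\label{thm:cap}
Let $M\ge2$, $\kappa>0$ and $s>M+6+d/2$. Assume that $U_*=(\eta_*,\psi_*)\in\cH^s$ satisfies
\begin{equation}\label{adm}
a(x,\xi)>0,\qquad \xi\cdot S''(\nabla\eta_*(x))\xi>0\qquad(x\in\T^d,\ \xi\ne0).
\end{equation}
Then there is $T>0$ such that, for all $U_0$ in a neighborhood of $U_*$ in $\cH^s$, the problem \eqref{cap}, \eqref{ic} has a unique solution in $C([-T,T];\cH^s)$. The solution depends continuously on $U_0$.
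\end{thm}

Condition \eqref{adm} involves only the slope of the surface. It holds if $\|\nabla\eta_*\|_{L^\infty}$ is less than a constant depending on $M$, and it always holds if $M=2$.

\begin{rem}
The following questions are not treated here.
\begin{enumerate}
\item We make no claim about density of $\sE^\sigma$ for $M\ge5$, nor about solutions of regularity $s\le M+d/2$.
\item Dommermuth and Yue~\cite{DY} truncate $B$ but not the products in \eqref{ww}. The principal symbol of their model differs from \eqref{A}, and our theorems do not cover it.
\end{enumerate}
\end{rem}

The plan of the paper is the following. Section~\ref{sec:prel} contains the computation of \eqref{A}, the paradifferential tools and the parabolic estimate. In Section~\ref{sec:nl} we separate the effective linear part from the nonlinearity. Theorem~\ref{main}, Proposition~\ref{prop:ell} and Theorem~\ref{thm:cap} are proved in Sections~\ref{sec:main}, \ref{sec:ell} and \ref{sec:cap}, respectively.

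\section{Preliminaries}\label{sec:prel}

\subsection{Formulation of the problem}\label{sec:form}

Let $\Lambda_{2j}=(-\Delta)^j$ and $\Lambda_{2j+1}=(-\Delta)^jG_0$. The potential with trace $f$ on $\{y=0\}$ is $\sum_j y^j\Lambda_jf/j!$. We therefore introduce the formal power series in $\eta$
\[
E_k=\sum_{j\ge0}\frac{\eta^j}{j!}\Lambda_{j+k},\qquad \cB=E_1E_0^{-1}=\sum_{j\ge0}\cB_j,
\]
where $\cB_j$ has degree $j$ in $\eta$, and define $B=\cB\psi$, that is, $B_{j+1}=\cB_j\psi$. In particular,
\begin{equation}\label{B12}
B_1=G_0\psi,\qquad B_2=-\eta\Delta\psi-G_0(\eta G_0\psi).
\end{equation}
The series $G(\eta)=(1+|\nabla\eta|^2)\cB-\nabla\eta\cdot\nabla$ is the Taylor series of the Dirichlet--Neumann operator \cite{CS}, and so its terms are symmetric. All identities between series are understood degree by degree.

The first component of $X(U)$ is odd in $\psi$ and the second is even. Hence \eqref{ww} and \eqref{cap} are invariant under $(\eta,\psi)(t)\mapsto(\eta,-\psi)(-t)$. This map preserves $a$ and $\sD$, so it suffices to consider positive times.

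For smooth $\eta$, each $\cB_j$ is a classical pseudo-differential operator of order at most $j+1$. Its true order is one:

\begin{lem}\label{lem:B}
Let $\eta\in C^\infty$. Then $\cB_j$ has order at most one, and its symbol of degree one is the $j$-th term $\beta_j$ of the series
\[
\beta=\frac{\lambda+i\nabla\eta\cdot\xi}{1+|\nabla\eta|^2}.
\]
\end{lem}

\noindent{\bf Proof}.
Since $G_0-|D|$ is smoothing, we may assume $h=\infty$. Then $\cB=E_0|D|E_0^{-1}$. From $\nabla E_0=E_0\nabla+(\nabla\eta)E_1$ we obtain
\begin{equation}\label{V}
E_0\nabla E_0^{-1}=\nabla-(\nabla\eta)\cB .
\end{equation}
Conjugating $|D|^2+\Delta=0$ by $E_0$ therefore gives
\begin{equation}\label{ric}
\cB^2+\sum_{l=1}^d\big(\partial_l-(\partial_l\eta)\cB\big)^2=0 .
\end{equation}
Let $j\ge1$, and assume that $\cB_0,\dots,\cB_{j-1}$ have order at most one. The part of degree $j$ of \eqref{ric} shows that $|D|\cB_j+\cB_j|D|$ has order at most two. Its leading symbol is $2|\xi|$ times that of $\cB_j$, so $\cB_j$ has order at most one. By \eqref{ric}, the series of first order symbols solves
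\[
(1+|\nabla\eta|^2)\beta^2-2i(\nabla\eta\cdot\xi)\beta-|\xi|^2=0,\qquad\beta_0=|\xi|,
\]
which determines it uniquely.\hfill$\Box$

\medskip
The next lemma is a termwise version of the linearization in \cite{La}.

\begin{lem}\label{lem:sym}
For $U\in C^\infty$, the derivative $X'(U)$ is a classical pseudo-differential operator of order one with principal symbol \eqref{A}.
\end{lem}

\noindent{\bf Proof}.
Let a dot denote the variation in the direction $(\dot\eta,\dot\psi)$. Since $\dot E_k=\dot\eta E_{k+1}$, we have
\[
\dot B=\cB(\dot\psi-B\dot\eta)+\dot\eta\,E_2E_0^{-1}\psi ,
\]
and the last term has order zero in $\dot\eta$. By Lemma~\ref{lem:B}, the variations of the two untruncated right sides of \eqref{ww} have order one in each degree. With $p=\nabla\eta$, their principal symbols are
\begin{align*}
&(\lambda+ip\cdot\xi)(\dot\psi-B\dot\eta)+2iB(p\cdot\xi)\dot\eta-i(\nabla\psi\cdot\xi)\dot\eta-i(p\cdot\xi)\dot\psi\\
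&\qquad=\lambda(\dot\psi-B\dot\eta)-i(V\cdot\xi)\dot\eta,\\
&B(\lambda+ip\cdot\xi)(\dot\psi-B\dot\eta)+iB^2(p\cdot\xi)\dot\eta-i(\nabla\psi\cdot\xi)\dot\psi\\
&\qquad=\lambda B(\dot\psi-B\dot\eta)-i(V\cdot\xi)\dot\psi .
\end{align*}
Truncation of the vector field at degree $M$ amounts to truncation of these coefficients at degree $M-1$.\hfill$\Box$

\subsection{Paradifferential operators and local regularity}\label{sec:para}

Let $P_N$, $N=1,2,4,\dots$, be the usual Littlewood--Paley operators, with symbols supported in $N/2\le|\xi|\le2N$ for $N\ge2$. For an integer $\rho\ge0$, let $\Gamma^m_\rho$ be the class of symbols $p(x,\xi)$, smooth in $\xi\ne0$, such that $\|\partial_\xi^\alpha p(\cdot,\xi)\|_{W^{\rho,\infty}}\le C_\alpha|\xi|^{m-|\alpha|}$ for $|\xi|\ge1$. We put
\[
T_p=\sum_{N\ge8}(P_{\le N/8}\,p)(x,D)P_N ,
\]
where $P_{\le N/8}$ acts on the $x$ variable of $p$. An operator has \emph{order} $m$ if it maps $H^\sigma$ boundedly into $H^{\sigma-m}$ for all $\sigma$. We use the following facts of Bony's calculus \cite{Bo} (see \cite{Me2}, and \cite{AM} for the periodic setting).

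\begin{enumerate}
\item[(T1)] If $p\in\Gamma_0^m$, then $T_p$ has order $m$.
\item[(T2)] If $p\in\Gamma^m_\rho$ and $q\in\Gamma^{m'}_\rho$, then $T_pT_q-T_{p\#q}$ has order $m+m'-\rho$ and $T_p^*-T_{p^*}$ has order $m-\rho$. Here $p\#q=\sum_{|\alpha|<\rho}\partial_\xi^\alpha p\,D_x^\alpha q/\alpha!$ and $p^*=\sum_{|\alpha|<\rho}\partial_\xi^\alpha D_x^\alpha\bar p/\alpha!$.
\item[(T3)] If $\sigma>0$, the remainder $\Pi(f_1,f_2)=f_1f_2-T_{f_1}f_2-T_{f_2}f_1$ satisfies $\|\Pi(f_1,f_2)\|_{H^{\sigma+\rho}}\lesssim\|f_1\|_{H^\sigma}\|f_2\|_{W^{\rho,\infty}}$.
\end{enumerate}
The operator norms are controlled by finitely many seminorms of the symbols. For a function $p(x)\in W^{1,\infty}$, both $\|p-P_{\le N}p\|_{L^\infty}$ and $\|[P_N,p]\|_{L^2\to L^2}$ are $O(N^{-1})$, so that
\begin{equation}\label{comm}
\|P_NT_pf-pP_Nf\|_{L^2}\lesssim N^{-\sigma}\|p\|_{W^{1,\infty}}\|f\|_{H^{\sigma-1}} .
\end{equation}

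These statements can be localized. Let $\chi,\tilde\chi\in C^\infty(\T^d)$ with $\tilde\chi=1$ near $\mathrm{supp}\,\chi$. The operator $\chi P_N(1-\tilde\chi)$ is $O(N^{-k})$ for every $k$ between any two Sobolev spaces. The same holds if $P_N$ is composed with a homogeneous multiplier which is smooth for $\xi\ne0$. Hence, if $p$ is a finite sum of products of bounded functions of $x$ and such multipliers, then $\chi T_p(1-\tilde\chi)f$ is smooth for every $f\in L^2$. So is $\chi\Pi((1-\tilde\chi)f,f_2)$ for $f_2\in L^\infty$. Writing $f=\tilde\chi f+(1-\tilde\chi)f$, we conclude the following for any open set $\omega\subset\T^d$. For such symbols, the mapping properties in (T1), in the first half of (T2), and in (T3) remain true, with uniform bounds, when $H^\sigma$ is replaced by $H^\sigma_{loc}(\omega)$, provided the functions are bounded in some Sobolev space on $\T^d$.

\subsection{Linear estimates}

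The following lemma is the source of all the smoothing in this paper. Only the first component of the initial value appears on the right side.

\begin{lem}\label{lem:lin}
Let $A_0(\xi)=A(x_0,\xi)$, where $x_0$ is an elliptic point. There is $C_1>0$, depending only on $A_0$, with the following property. Let $N\ge2$, and let $w=(w^1,w^2):[0,T]\to L^2$ be Lipschitz, with Fourier support in $N/2\le|\xi|\le2N$ and $w(T)=0$. Then
\[
\|w\|_{L^\infty_tL^2}\le C_1\Big(\|w^1(0)\|_{L^2}+N^{-1}\|(\partial_t-A_0(D))w\|_{L^\infty_tL^2}\Big).
\]
\end{lem}

\noindent{\bf Proof}.
All symbols are evaluated at $x_0$. Put $\mu(\xi)=\sD^{1/2}\sim|\xi|$, $f=(\partial_t-A_0(D))w$ and
\[
z^\pm=w^2-\frac{b\mp\mu}{a}(D)\,w^1,\qquad\text{so that}\quad z^+-z^-=\frac{2\mu}{a}(D)\,w^1 .
\]
Since $|a|\sim\mu\sim|\xi|$, the map $w\mapsto(z^+,z^-)$ and its inverse are bounded on $L^2$. Using $\mu^2=b^2-ac$, we find
\[
(\partial_t+v\cdot\nabla\mp\mu(D))z^\pm=f^\pm,\qquad\|f^\pm\|_{L^2}\lesssim\|f\|_{L^2}.
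\]
We solve the equation for $z^+$ backward from $t=T$. For some $\delta>0$,
\[
\|z^+(t)\|_{L^2}\le\int_t^Te^{-\delta N(t'-t)}\|f^+(t')\|_{L^2}\,dt'\lesssim N^{-1}\|f\|_{L^\infty_tL^2}.
\]
Solving the equation for $z^-$ forward, we get $\|z^-(t)\|_{L^2}\lesssim\|z^-(0)\|_{L^2}+N^{-1}\|f\|_{L^\infty_tL^2}$. Finally, $\|z^-(0)\|_{L^2}\lesssim\|z^+(0)\|_{L^2}+\|w^1(0)\|_{L^2}$.\hfill$\Box$

\section{Nonlinear estimates}\label{sec:nl}

We define \emph{words} and their \emph{weights} recursively. The functions $\eta$ and $\psi$ are words of weight zero. A product of two words is a word, and the weights add. If $W$ is a word of weight $k$, then $\partial_lW$ and $G_0W$ are words of weight $k+1$. By construction, $B_j$ is a linear combination of words of weight $j$. Thus the components of $X(U)$ are linear combinations of words of weight at most $M$.

Let $r\ge1$ be an integer and $s>r+d/2$. By the algebra property of Sobolev spaces, a word of weight $k\le r$ is a continuous polynomial map
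\begin{equation}\label{word}
H^s\to H^{s-k}\subset W^{r-k,\infty}.
\end{equation}

\begin{lem}\label{lem:word}
Let $r,s$ be as above, and let $W$ be a word of weight $k\le r$. There is a finite sum
\[
\Sigma_W(x,\xi)=\sum_\nu p_\nu(x)m_\nu(\xi)
\]
with the following properties. Each $m_\nu$ is a row vector, smooth for $\xi\neq0$ and homogeneous of degree $k-j_\nu$, where $0\le j_\nu<r$. Each $p_\nu$ is a word of weight $j_\nu$, or else $p_\nu=1$ and $j_\nu=0$. Moreover:
\begin{enumerate}
\item For smooth $U$, the symbol of $W'(U)$ equals $\Sigma_W$ up to terms of degree at most $k-r$.
\item Let $\sigma\ge s$ and let $\omega\subset\T^d$ be open. The map $R_W(U)=W(U)-T_{\Sigma_W}U$ sends bounded subsets of $H^s\cap H^\sigma_{loc}(\omega)$ to bounded subsets of $H^{\sigma+r-k}_{loc}(\omega)$. For $\omega=\T^d$ we have
\[
\|R_W(U)\|_{H^{\sigma+r-k}}\le C_\sigma(\|U\|_{H^s})\|U\|_{H^\sigma}.
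\]
\end{enumerate}
\end{lem}

\noindent{\bf Proof}.
We argue by induction on the construction of $W$. For $W=\eta$ and $W=\psi$ we take $\Sigma_W=(1,0)$ and $(0,1)$. Note that (ii), \eqref{word} and (T1) imply $W(U)\in H^{\sigma-k}_{loc}(\omega)$.

Let $W=G_0W_1$ or $W=\partial_lW_1$. Up to a smoothing operator, the outer factor is $T_n$ with $n=|\xi|$ or $n=i\xi_l$. It maps $R_{W_1}(U)$ into $H^{\sigma+r-k}_{loc}(\omega)$. To each term $p_\nu m_\nu$ of $\Sigma_{W_1}$ we apply (T2) with $\rho=r-j_\nu$, which is allowed by \eqref{word}. We include
\[
\sum_{|\alpha|<r-j_\nu}\frac1{\alpha!}(D_x^\alpha p_\nu)(\partial_\xi^\alpha n)\,m_\nu
\]
in $\Sigma_W$. The error has order $1+(k-1-j_\nu)-(r-j_\nu)=k-r$.

Let $W=W_1W_2$, with weights $k_1+k_2=k$. We write
\[
W=T_{W_2}W_1+T_{W_1}W_2+\Pi(W_1,W_2).
\]
Since $W_1\in H_{loc}^{\sigma-k_1}(\omega)$ and $W_2\in W^{r-k_2,\infty}$, the last term is in $H^{\sigma+r-k}_{loc}(\omega)$ by (T3). So is $T_{W_2}R_{W_1}(U)$ by (T1). Consider a term $p_\nu m_\nu$ of $\Sigma_{W_1}$. If $j_\nu+k_2\ge r$, then $T_{W_2}T_{p_\nu m_\nu}$ has order $k_1-j_\nu\le k-r$, and we put it in the remainder. Otherwise we include $W_2p_\nu m_\nu$ in $\Sigma_W$; by (T2) with $\rho=r-j_\nu-k_2$, the error has order $k-r$. The term $T_{W_1}W_2$ is treated in the same way.

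This proves (ii), since each of the above bounds is linear in the norm involving $\sigma$. For smooth $U$ we have $(G_0W_1)'=G_0W_1'$, $(\partial_lW_1)'=\partial_lW_1'$ and $(W_1W_2)'=W_2W_1'+W_1W_2'$. Hence the classical symbol of $W'(U)$ obeys the same recursion as $\Sigma_W$, up to terms of degree at most $k-r$. This proves (i).\hfill$\Box$

\medskip
When the words are summed, the terms of order greater than one cancel.

\begin{prop}\label{prop:para}
Let $\sigma\ge s>M+d/2$ and let $\omega\subset\T^d$ be open. The symbol \eqref{A} is a finite sum $\sum_\nu p_\nu(x)m_\nu(\xi)$, where the matrices $m_\nu$ are homogeneous of degree one and independent of $U$, and each $p_\nu$ is $1$ or a word of weight at most $M-1$. The map $U\mapsto X(U)-T_AU$ sends bounded subsets of $H^s\cap H^\sigma_{loc}(\omega)$ to bounded subsets of $H^\sigma_{loc}(\omega)$.
\end{prop}

\noindent{\bf Proof}.
Apply Lemma~\ref{lem:word} with $r=M$ to the words in $X$. By Lemmas~\ref{lem:word}~(i) and \ref{lem:sym}, the terms of positive degree in $\xi$ add up to $A$ when $U$ is smooth. By \eqref{word} and density, the same is true for $U\in H^s$. The other terms define operators of order zero.\hfill$\Box$

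\section{Proof of smoothing and non-existence}\label{sec:main}

\noindent{\bf Proof of Theorem~\ref{main} (i), (ii)}.
Let $U\in L^\infty((0,T);H^s)$ be a solution. Since $\partial_tU\in L^\infty_tH^{s-M}$, we have $U\in C([0,T];H^{s'})$ for all $s'<s$. Therefore the coefficients $p_\nu(t,x)$ in Proposition~\ref{prop:para} are continuous on $[0,T]\times\T^d$, and they are bounded in $W^{1,\infty}(\T^d)$.

Let $t_0\in[0,T)$ and let $x_0$ be an elliptic point of $U(t_0)$. If $t_0=0$, we assume that $\eta_0$ is smooth near $x_0$. Put $A_0(\xi)=A(t_0,x_0,\xi)$, and let $C_1$ be the constant of Lemma~\ref{lem:lin}. We choose a relatively open neighborhood $\Omega=J\times\omega$ of $(t_0,x_0)$ in $[0,T)\times\T^d$ so small that
\begin{equation}\label{small}
\sum_\nu\sup_\Omega|p_\nu-p_\nu(t_0,x_0)|\,\sup_{|\xi|=2}|m_\nu(\xi)|\le\frac1{2C_1}.
\end{equation}
We also require that $0\notin J$ if $t_0>0$, and that $\eta_0\in C^\infty(\omega)$ if $t_0=0$. We claim that, for every $\sigma$,
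\begin{equation}\label{ind}
\sup_{0\le t\le T}\|(\chi U)(t)\|_{H^\sigma}<\infty\qquad\text{for all }\chi\in C_0^\infty(\Omega).
\end{equation}
At $t=t_0$, this gives both (i) and (ii). It is essential here that $\Omega$ does not depend on $\sigma$.

The claim is true for $\sigma=s$. Assume it for some $\sigma\ge s$, take $\chi\in C_0^\infty(\Omega)$, and put $w=\chi U$. Then
\[
\partial_tw-T_Aw=(\partial_t\chi)U+\chi\big(X(U)-T_AU\big)+[\chi,T_A]U .
\]
The first two terms on the right side are in $L^\infty_tH^\sigma$ by \eqref{ind} and Proposition~\ref{prop:para}. For the third, take $\tilde\chi\in C_0^\infty(\Omega)$ equal to one near $\mathrm{supp}\,\chi$, and write
\[
[\chi,T_A]U=[\chi,T_A]\tilde\chi U+\chi T_A(1-\tilde\chi)U .
\]
The commutator has order zero by (T2), because $\chi-T_\chi$ is smoothing. The last term is smooth in $x$, uniformly in $t$, by Section~\ref{sec:para}. Hence $\partial_tw-T_Aw\in L^\infty_tH^\sigma$.

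Let $w_N=P_Nw$, $N\ge2$. By \eqref{comm},
\[
(\partial_t-A_0(D))w_N=\sum_\nu\big(p_\nu-p_\nu(t_0,x_0)\big)m_\nu(D)w_N+O(N^{-\sigma})
\]
in $L^\infty_tL^2$. Since $w$ has compact support in $\Omega$, the restriction of $m_\nu(D)w_N$ to the complement of $\Omega$ is $O(N^{-k})$ for every $k$. On $\Omega$ we use \eqref{small}. It follows that
\[
\|(\partial_t-A_0(D))w_N\|_{L^\infty_tL^2}\le\frac N{2C_1}\|w_N\|_{L^\infty_tL^2}+CN^{-\sigma}.
\]
Moreover, $w(T)=0$, and the first component of $w(0)$ is smooth. Lemma~\ref{lem:lin} now yields
\[
\|w_N\|_{L^\infty_tL^2}\le\tfrac12\|w_N\|_{L^\infty_tL^2}+CN^{-\sigma-1}.
\]
The left side is finite and $w_N$ is continuous in time, so $\|w_N(t)\|_{L^2}\le2CN^{-\sigma-1}$ for all $t$. This implies \eqref{ind} with $\sigma+1/2$ in place of $\sigma$, and the claim follows by induction.\hfill$\Box$

\bigskip
\noindent{\bf Proof of Theorem~\ref{main} (iii)}.
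For $n\ge1$, put $s_n=M+d/2+1/n$. Let $K_n$ be the set of initial values of solutions on $[0,1/n]$ with $\|U\|_{L^\infty_tH^{s_n}}\le n$. Every datum which has a forward solution belongs to some $K_n$.

The set $K_n$ is closed in $L^2$. Indeed, by the Arzel\`a--Ascoli theorem, a sequence of such solutions has a subsequence converging in $C([0,1/n];H^{s'})$, where $M+d/2<s'<s_n$. By \eqref{word}, the limit is a solution, and it obeys the same bound.

It remains to show that $K_n\cap H^\sigma$ has no interior point in $\sE^\sigma$. Suppose that it has one. Then there are $U_*\in\sE^\infty$, a finite $\sigma'>M+d/2$ and $\delta>0$ such that $K_n$ contains all smooth $U_0$ with $\|U_0-U_*\|_{H^{\sigma'}}<\delta$. Being closed, $K_n$ contains this whole ball of $H^{\sigma'}$. Let $x_0$ be an elliptic point of $U_*$, and take a real $f\in H^{\sigma'}$ which is not smooth in any neighborhood of $x_0$. For small $\varepsilon>0$, the datum $U_*+(0,\varepsilon f)$ lies in $K_n$ and has $x_0$ as an elliptic point. This contradicts (ii).\hfill$\Box$

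\section{Existence of elliptic points}\label{sec:ell}

\noindent{\bf Proof of Proposition~\ref{prop:ell} (i)}.
It suffices to fix a non-constant trigonometric polynomial $\psi$ and to show that $(\eta,\psi)\in\sE^\infty$ for a dense set of $\eta\in C^\infty$. Note that $\{B_1\ne0\}$ is dense in $\T^d$. If $M=2$, then $a=|\xi|$ and $\sD=|\xi|^2B_1^2$, so every $\eta$ will do.

Let $M=3$ or $4$. Then
\[
a=|\xi|+\frac{|\nabla\eta|^2|\xi|^2-(\nabla\eta\cdot\xi)^2}{2|\xi|}\ge|\xi|.
\]
Since $B_1$ has mean zero, it vanishes at some point $x_0$, which is independent of $\eta$. At this point $c=0$, and
\[
\sD=|\xi|^2B_2^2\quad(M=3),\qquad \sD=|\xi|^2(B_2+B_3)^2\quad(M=4).
\]
A nonzero polynomial in $\eta$ is nonzero on a dense set. Hence it is enough to check that the linear functional $\eta\mapsto B_2(x_0)$ is not zero.

For $f\in C_0^\infty(\{B_1\ne0\})$ and $\eta=f/B_1$, \eqref{B12} gives $B_2(x_0)=-(G_0f)(x_0)$. Suppose that this vanishes for all such $f$. The convolution kernel of $G_0$ is smooth away from the origin, so it must then be supported at the origin. Thus $G_0$ would be a differential operator. This is impossible, because its symbol is even and asymptotic to $|\xi|$.\hfill$\Box$

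\bigskip
\noindent{\bf Proof of Proposition~\ref{prop:ell} (ii)}.
Since $\sD$ is quadratic in $\psi$ and $a$ is independent of $\psi$, we may take $\varepsilon=1$. The function $|\nabla\eta|$ vanishes somewhere but not everywhere. Thus, for any small $p>0$, there are $x_0$ and a unit vector $\mathbf e$ such that $\nabla\eta(x_0)=p\,\mathbf e$. Choose $k_n\in\mathbf{Z}^d$ with $|k_n|\to\infty$ and $k_n/|k_n|\to\mathbf e$, and put
\[
\psi_n(x)=|k_n|^{-1}\re\big((\alpha_1-i\alpha_2)e^{ik_n\cdot(x-x_0)}\big),\qquad\alpha_1,\alpha_2\in\mathbf{R}.
\]
We have $\beta(x_0,\mathbf e)=(1+ip)/(1+p^2)$. By Lemma~\ref{lem:B}, $(\cB_j\psi_n)(x_0)$ converges to the term of degree $j$ in the Taylor series in $p$ of
\[
B^\infty=\frac{\alpha_1+\alpha_2p}{1+p^2}.
\]
For $|\xi|=1$ we have $\lambda(x_0,\xi)=(1+\tau p^2)^{1/2}$, where $\tau=1-(\mathbf e\cdot\xi)^2\in[0,1]$. Consequently $a,b,c$ at $x_0$ converge, uniformly on $|\xi|=1$, to the Taylor polynomials in $p$ of $\lambda$, $\lambda B^\infty$ and $\lambda(B^\infty)^2$, of degrees $M-1$, $M-2$ and $M-3$, respectively. (The last one is zero if $M=2$.) Let $\Theta$ be the coefficient of $p^{M-2}$ in $\lambda(B^\infty)^2$. The limits satisfy, uniformly in $\tau$,
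\begin{gather*}
a=\lambda+O(p^M),\qquad b=\lambda B^\infty+O(p^{M-1}),\\
c=\lambda(B^\infty)^2-\Theta p^{M-2}+O(p^{M-1}),
\end{gather*}
and hence
\begin{equation}\label{Dlim}
b^2-ac=\Theta p^{M-2}+O(p^{M-1}).
\end{equation}

To compute $\Theta$, write
\[
\frac{(1-\tau z)^{1/2}}{(1-z)^2}=\sum_{j\ge0}\gamma_jz^j,\qquad
\lambda(B^\infty)^2=(\alpha_1+\alpha_2p)^2\sum_{j\ge0}(-1)^j\gamma_jp^{2j}.
\]
The partial sums of the Taylor coefficients of $(1-\tau z)^{1/2}$ decrease from $1$ to $(1-\tau)^{1/2}\ge0$. Since $\gamma_j$ is the sum of the first $j+1$ of them, $\gamma_j\ge1$. We choose $(\alpha_1,\alpha_2)$ as follows:
\begin{alignat*}{3}
&M=2j+2,\ j\text{ even}:\quad&(\alpha_1,\alpha_2)&=(1,0),&\Theta&=\gamma_j;\\
&M=2j+2,\ j\text{ odd}:&(\alpha_1,\alpha_2)&=(0,1),&\Theta&=\gamma_{j-1};\\
&M=2j+3:&(\alpha_1,\alpha_2)&=(1,(-1)^j),\quad&\Theta&=2\gamma_j .
\end{alignat*}
In each case $\Theta\ge1$ for all $\tau$. We fix $p$ so small that $a$ and \eqref{Dlim} are positive for all $\tau\in[0,1]$. Then $x_0$ is an elliptic point of $(\eta,\psi_n)$ for large $n$.\hfill$\Box$

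\bigskip
\noindent{\bf Proof of Proposition~\ref{prop:ell} (iii)}.
For $d=1$ we have $a=\lambda=|\xi|$ and $\sD=\xi^2([B]_{M-1}^2-[B^2]_{M-1})$. Thus, for $U^\varepsilon$,
\[
\sD=\xi^2\varepsilon^M\big(\gamma^2Q(x)+o(1)\big),\qquad Q=\sum_{j=1}^{M-1}B_jB_{M-j},
\]
where $Q$ is evaluated at $(\cos x,\sin x)$. We have to show that $Q$ is positive somewhere. A direct computation gives
\[
B_1=\sin x,\qquad B_2=-\sin x\cos x,\qquad B_3=\tfrac14\sin x-\sin^3x .
\]
Hence $Q=\sin^2x$ for $M=2$ and $Q=\frac32\sin^2x\cos2x$ for $M=4$.

If $M$ is odd, then $Q(x+\pi)=-Q(x)$, and it suffices to show $Q\not\equiv0$. The harmonic $e^{iMx}$ of $Q$ is obtained by substituting $(\zeta,-i\zeta)$, $\zeta=e^{ix}/2$, for $(\eta,\psi)$. Only positive frequencies then occur, and on them $\partial_x=i|D|$. So \eqref{V} gives $iB=\partial_x\psi-B\partial_x\eta$, that is, $B=-i\zeta/(1+\zeta)$. The coefficient of $\zeta^M$ in $B^2$ is $(-1)^{M-1}(M-1)\ne0$.\hfill$\Box$

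\section{Proof of Theorem~\ref{thm:cap}}\label{sec:cap}

We use a good unknown and a symmetrization, as Alazard, Burq and Zuily~\cite{ABZ} do for the full equations. The new point is that the good unknown has to be built from the symbol $b/a$ instead of the velocity $B$. The discriminant $\sD$ then becomes a symmetric lower order correction to the capillary term.

Put $s_1=s-4>M+2+d/2$. Fix an open ball $\mathcal O\subset H^{s_1}$ centered at $U_*$ on which \eqref{adm} holds uniformly. The words in $X^\kappa$ have weight at most $M+1$. By Lemma~\ref{lem:word} with $r=M+2$,
\begin{equation}\label{paracap}
X^\kappa(U)=T_{\mathcal A(U)}U+R(U),\qquad\|R(U)\|_{H^{\sigma+1}}\le C_\sigma\|U\|_{H^\sigma}
\end{equation}
for $U\in\mathcal O$ and $\sigma\ge s_1$. Here $\mathcal A(U)$ collects the terms of non-negative degree in the symbol of $(X^\kappa)'(U)$:
\[
\mathcal A=A+\begin{pmatrix}*&a_0\\-\ell+*&*\end{pmatrix}.
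\]
The stars stand for symbols of degree zero. The sum $a+a_0$ consists of the terms of degrees one and zero in the symbol of $[G(\eta)]_{M-1}$. Finally, $\ell$ is the symbol of $-\kappa\nabla\cdot S''(\nabla\eta)\nabla$, with principal part $q=\kappa\,\xi\cdot S''(\nabla\eta)\xi$. By \eqref{word}, all these symbols are $W^{1,\infty}$ in $x$, and $a,b,c,v,q$ are $W^{2,\infty}$. We set
\[
\mathcal P=T_{a+a_0},\qquad\mathcal Q=T_{\ell-\sD/a}.
\]
The operators $[G(\eta)]_{M-1}$ and $\nabla\cdot S''\nabla$ are symmetric, and $\sD/a$ is real and of degree one. Therefore (T2) shows that
\begin{equation}\label{sa}
\mathcal P-\mathcal P^*\text{ has order }-1,\qquad\mathcal Q-\mathcal Q^*\text{ has order }0 .
\end{equation}

\begin{lem}\label{lem:energy}
Let $\sigma\ge s_1$ and $\varepsilon\in[0,1]$. Let $U\in C^1([0,T];H^{s_1})$ take values in $\mathcal O$, with $\|\partial_tU\|_{H^{s_1}}\le K$. For $Z\in C_t\cH^{\sigma+4}\cap C^1_t\cH^\sigma$, put $F=(\partial_t-T_{\mathcal A(U)}+\varepsilon\Delta^2)Z$. Then
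\[
\|Z(t)\|_{\cH^\sigma}\le Ce^{C(1+K)t}\Big(\|Z(0)\|_{\cH^\sigma}+\int_0^t\|F(t')\|_{\cH^\sigma}\,dt'\Big),
\]
where $C$ is independent of $U$, $Z$, $K$, $T$ and $\varepsilon$.
\end{lem}

\noindent{\bf Proof}.
Write $Z=(\zeta,\varphi)$, and define
\[
\theta=\varphi-T_{b/a}\zeta,\qquad\varrho=(aq)^{(\sigma-\frac12)/3},\qquad\zeta_1=T_\varrho\zeta,\qquad\theta_1=T_\varrho\theta .
\]
The symbols $a,q,\varrho$ are positive and of degrees $1$, $2$, $\sigma-1/2$. By (T2) and interpolation, the quadratic form
\[
\mathcal E(Z)=\re\langle\mathcal Q\zeta_1,\zeta_1\rangle+\re\langle\mathcal P\theta_1,\theta_1\rangle+C_*\|Z\|_{\cH^{\sigma-2}}^2
\]
is equivalent to $\|Z\|_{\cH^\sigma}^2$, uniformly on $\mathcal O$, if $C_*$ is large. By Gronwall's inequality, it suffices to prove
\begin{equation}\label{dE}
\frac d{dt}\mathcal E(Z)\le CY\|Z\|_{\cH^\sigma},\qquad Y=(1+K)\|Z\|_{\cH^\sigma}+\|F\|_{\cH^\sigma}.
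\end{equation}

First let $\varepsilon=0$, and put $\mathcal L=\partial_t+T_v\cdot\nabla$. The commutator of $\mathcal L$ with any of $T_{b/a}$, $T_\varrho$, $\mathcal P$, $\mathcal Q$ has the same order as that operator, with norm $O(1+K)$. By (T2), the operators
\[
\mathcal PT_{b/a}-T_b,\qquad T_{b/a}\mathcal P-T_b,\qquad T_bT_{b/a}-T_c-T_{\sD/a}
\]
have order zero. Hence
\[
\|\mathcal L\zeta-\mathcal P\theta\|_{H^{\sigma+1/2}}+\|\mathcal L\theta+\mathcal Q\zeta\|_{H^\sigma}\lesssim Y .
\]
We apply $T_\varrho$ and use (T2) with $\rho=2$. With $\{f_1,f_2\}=\partial_\xi f_1\cdot\partial_xf_2-\partial_xf_1\cdot\partial_\xi f_2$, we obtain
\begin{align*}
\mathcal L\zeta_1&=\mathcal P\theta_1-iT_{\{\varrho,a\}}\theta+F_1,&\|F_1\|_{H^1}&\lesssim Y,\\
\mathcal L\theta_1&=-\mathcal Q\zeta_1+iT_{\{\varrho,q\}}\zeta+F_2,&\|F_2\|_{H^{1/2}}&\lesssim Y .
\end{align*}
We insert these equations into the derivative of $\mathcal E$. The contributions of $F_1,F_2$, of the time derivatives of the symbols, and of the last term of $\mathcal E$ obey \eqref{dE}. So does the transport term, since $T_v\cdot\nabla$ is skew-adjoint up to order zero. The terms $\mathcal P\theta_1$ and $-\mathcal Q\zeta_1$ contribute
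\[
\re\langle(\mathcal Q^*-\mathcal Q)\zeta_1,\mathcal P\theta_1\rangle-\re\langle(\mathcal P^*-\mathcal P)\theta_1,\mathcal Q\zeta_1\rangle ,
\]
which is $O(\|Z\|_{\cH^\sigma}^2)$ by \eqref{sa}. Up to an error of the same size, the two Poisson brackets contribute
\[
2\,\re\Big\langle i\big(T_{\{\varrho,a\}}^*\mathcal QT_\varrho+T_\varrho^*\mathcal P^*T_{\{\varrho,q\}}\big)\zeta,\ \theta\Big\rangle .
\]
The operator in parentheses has the principal symbol $\varrho\{\varrho,aq\}$, of degree $2\sigma+1$. This vanishes, because $\varrho$ is a function of $aq$. The operator thus has order $2\sigma$, and \eqref{dE} follows.

For $\varepsilon>0$ there is the additional term $-2\varepsilon\mathcal E(\Delta^2Z,Z)$, where $\mathcal E(\cdot,\cdot)$ is the symmetric bilinear form of $\mathcal E$. Commuting one factor $\Delta$ through the paradifferential operators, we bound it by
\[
-2\varepsilon\mathcal E(\Delta Z)+C\varepsilon\|Z\|_{\cH^{\sigma+2}}\|Z\|_{\cH^{\sigma+1}}\le C'\|Z\|_{\cH^\sigma}^2 .
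\]
This completes the proof.\hfill$\Box$

\bigskip
\noindent{\bf Proof of Theorem~\ref{thm:cap}}.
Let first $U_0$ be smooth and lie in a small ball of $\cH^s$ around $U_*$. By \eqref{paracap}, $X^\kappa$ is a bounded polynomial map from $H^\sigma$ to $H^{\sigma-2}$ for $\sigma\ge s_1$, with a bound linear in $\|U\|_{H^\sigma}$ on $\mathcal O$. Hence, for $\varepsilon>0$, the semilinear parabolic equation $\partial_tU=X^\kappa(U)-\varepsilon\Delta^2U$ has a smooth solution, which exists as long as it stays in $\mathcal O$. We apply Lemma~\ref{lem:energy} with $Z=U$, $F=R(U)$ and $K\lesssim\sup_t\|U\|_{\cH^s}$. A continuity argument with $\sigma=s$ gives $T>0$, independent of $\varepsilon$ and $U_0$, such that $U$ stays in the ball concentric with $\mathcal O$ of half the radius, and
\begin{equation}\label{high}
\sup_{0\le t\le T}\|U(t)\|_{\cH^\sigma}\le C_\sigma\|U_0\|_{\cH^\sigma}\qquad(\sigma\ge s).
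\end{equation}
Letting $\varepsilon\to0$ along a subsequence, we obtain a smooth solution of \eqref{cap} with the same bounds.

Next, let $U,\tilde U\in C([0,T];\cH^s)$ be solutions with values in $\mathcal O$. Their difference $Z$ satisfies the equation of Lemma~\ref{lem:energy} with $\varepsilon=0$ and
\[
F=T_{\mathcal A(U)-\mathcal A(\tilde U)}\tilde U+R(U)-R(\tilde U).
\]
A bounded polynomial map is Lipschitz on bounded sets, so $\|F\|_{\cH^{s_1}}\lesssim(1+\|\tilde U\|_{H^s})\|Z\|_{H^{s_1}}$. Therefore
\begin{equation}\label{low}
\sup_{0\le t\le T}\|U(t)-\tilde U(t)\|_{\cH^{s-4}}\le C\|U(0)-\tilde U(0)\|_{\cH^{s-4}},
\end{equation}
with $C$ depending on the $\cH^s$ bounds. Together with continuity in time, this gives uniqueness.

We conclude by the approximation of Bona and Smith~\cite{BS}. For $U_0\in\cH^s$ close to $U_*$ and large $N$, let $U^N$ be the solution with data $P_{\le N}U_0$. Put $c_N=N^{-1}\|P_{\le2N}U_0\|_{\cH^{s+1}}$. The map $U_0\mapsto(c_N)$ is Lipschitz from $\cH^s$ to $\ell^2$. By \eqref{high} with $\sigma=s+1$ and \eqref{low},
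\[
\|P_L(U^{2N}-U^N)\|_{C_t\cH^s}\lesssim\min\{(L/N)^4,\ N/L\}\,c_N .
\]
By Schur's test, $U^N$ converges in $C([0,T];\cH^s)$ to a solution $U$, and
\[
\|U-U^N\|_{C_t\cH^s}^2\lesssim\sum_{N'\ge N}c_{N'}^2 .
\]
The convergence is thus uniform on compact sets of data. For fixed $N$, the map $U_0\mapsto U^N$ is continuous into $C_t\cH^s$, by interpolation between \eqref{high} and \eqref{low}. Hence $U_0\mapsto U$ is continuous.\hfill$\Box$

\end{document}
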